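# Supersymmetric SU(5) with Nonrenormalizable Operators beyond First Order

Claude

*Autonomous unpublished manuscript*

### Effective Couplings, Heavy Thresholds and Sfermion Flavour Violation

**Abstract.** Sfermion flavour violations in the minimal supersymmetric SU(5) model with a seesaw sector and nonrenormalizable operators have so far been controlled to first order in $s=v/M_{\rm cut}$ and to first order in the loop factor. These two restrictions are lifted here, one at a time. The factorized couplings of the supersymmetry-breaking spurion, known to prevent tree-level violations through order $s^2$, are shown to do so at all orders, and to be the only weakly universal couplings with this property. For these boundary conditions, the one-loop sfermion masses and trilinear couplings are obtained in closed form, to all orders in $s$ and with all finite thresholds, for the seesaw of types I, II and III. Exactly two new sources of flavour violation appear, one of which is driven by the superheavy gauginos and needs no Yukawa coupling. At first order in $s$, a closed system of renormalization group equations is derived, which sums the leading logarithms above the unification scale to all loop orders. It contains source terms for the Yukawa couplings of heavy fields, given explicitly for the type I. They alter flavour violations, but cancel in the dimension-five proton-decay operators.

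## 1. Introduction and motivation

Large seesaw Yukawa couplings induce sfermion flavour violations (sFVs) radiatively, even if the soft terms are universal at the cutoff scale [1]. In a supersymmetric (SUSY) SU(5) model they do so for sleptons and for right-handed down squarks in a correlated way [2].

The minimal model, however, needs nonrenormalizable operators (NROs) to correct its fermion masses [3] and to slow down the decay of the proton [4]. Once the adjoint Higgs field acquires its vacuum expectation value $v$, they are suppressed only by powers of $s=v/M_{\rm cut}$. This ratio is about $10^{-2}$ if the cutoff is the Planck mass, and is larger for a lower cutoff. The loop factor $s_{\rm loop}=1/16\pi^2$ comes with a logarithm and with large group factors. It is therefore useful to control both expansions beyond their first terms.

### 1.1 Existing studies of NROs at the quantum level

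Effective couplings, which collect each renormalizable coupling together with its corrections in powers of $v$, were used in Ref. [5]. A single dimension-five operator was treated in Ref. [6].

The most general analysis known to us is that of Borzumati and Yamashita [7]. They identified factorized boundary conditions that are free from tree-level sFVs through ${\cal O}(s^2)$. They then showed that effective couplings obey the renormalization group equations (RGEs) of a renormalizable model, provided that sFVs are required only at ${\cal O}(s\times s_{\rm loop})$. They located graphs that spoil this picture at higher orders, without evaluating them, and concluded that the picture does not apply to proton decay. The recent study in Ref. [8] includes dimension-five operators in the matching, but imposes universality at the unification scale $M_{\rm GUT}$.

Our tools are known. The one-loop Kähler potential of a general theory was computed in Refs. [9,10]. It has been used for the gauge renormalization of dimension-six operators [11] and for leading logarithms in purely chiral models [12]. Soft terms follow by analytic continuation into superspace [13]. The use of field-space tensors to sum all powers of a vacuum expectation value is familiar from other contexts [14]. Finite thresholds for soft terms are known in renormalizable unified [15] and seesaw [16] models. Source terms analogous to those of §5 were found in the nonsupersymmetric seesaw by Zhang [17].

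### 1.2 This paper

We define the models in §2. In §3 we show that the factorization of Ref. [7] is necessary and sufficient at all orders in $s$.

Our main result is in §4. Equations (4.5) and (4.6) give all terms of ${\cal O}(s^n\times s_{\rm loop})$, logarithmic and finite, for arbitrary superpotential, Kähler potential and gauge kinetic function. They depend on a finite number of flavour matrices.

In §5 we enlarge the RGEs of Ref. [7] so that they sum all terms of order $s\,[s_{\rm loop}\ln(M_{\rm cut}/M_{\rm GUT})]^n$, and we apply them to proton decay. We summarize in §6. The longer derivations are in the appendices.

### 1.3 Notation

We write $\Lambda=M_{\rm cut}$ and $t=\ln(\mu/\Lambda)/16\pi^2$, where $\mu$ is the renormalization scale. A dot denotes $d/dt$, and $\theta^4=\theta^2\bar\theta^2$. The soft potential is $\phi^\dagger\widetilde m^2\phi+(\frac16A_{ijk}\phi^i\phi^j\phi^k+{\rm H.c.})$. Terms suppressed by a soft mass over a heavy mass are dropped.

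Boundary conditions refer to couplings renormalized by dimensional reduction at $\mu=\Lambda$. The quadratically divergent terms of a hard cutoff [18] are thus part of these conditions.

## 2. The models and their effective couplings

### 2.1 Fields and vacuum

The chiral fields $\phi^a$ are three generations of $10$ and $\bar5$, the Higgs fields $H$, $\bar H$ and $\Sigma$ in the $5$, $\bar5$ and $24$, and the seesaw mediators. These are singlets $N$ (type I), a pair $15+\overline{15}$ (type II), or matter adjoints (type III). We impose $R$-parity. Otherwise, the functions in

$$
{\cal L}=\int d^4\theta\,K+\Big[\int d^2\theta\,\Big(W+\tfrac14f_{AB}{\cal W}^A{\cal W}^B\Big)+{\rm H.c.}\Big]\tag{2.1}
$$

are arbitrary power series in $\phi/\Lambda$ consistent with SU(5).

For the type I, in the normalization of Ref. [7], the renormalizable superpotential is

$$
\begin{aligned}
W_{\rm ren}={}&\bar H_\alpha\,(Y^5\!\cdot\!J)^\alpha+H^\alpha\,(Y^{10}\!\cdot\!J'+Y^N\!\cdot\!J'')_\alpha+\tfrac12NM_NN\\
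&+\bar H(M_5+\lambda_5\Sigma)H+\tfrac12M_{24}{\rm Tr}\,\Sigma^2+\tfrac16\lambda_{24}{\rm Tr}\,\Sigma^3 .
\end{aligned}\tag{2.2}
$$

The products marked by a centred dot contract the flavour indices of

$$
J^\beta_{kl}=\sqrt2\,\bar5_{k\alpha}10_l^{\alpha\beta},\qquad
J'_{\rho,ij}=-\tfrac14\epsilon_{\alpha\beta\gamma\delta\rho}10_i^{\alpha\beta}10_j^{\gamma\delta},\qquad
J''_{\alpha,ni}=-N_n\bar5_{i\alpha}.\tag{2.3}
$$

The vacuum solves $\partial_aW=0$ for the full $W$, with

$$
\Sigma=v\sigma,\qquad\sigma={\rm diag}(2,2,2,-3,-3)/\sqrt{30}.\tag{2.4}
$$

The mass of the Higgs doublets is tuned to zero. The only massless chiral fields are then those of the minimal supersymmetric standard model (MSSM), denoted by $q^i$, and the Goldstone fields. The coloured triplets $H_C,\bar H_C$ have mass $M_C$, and the twelve heavy vector multiplets have mass $M_X$.

### 2.2 Covariant effective couplings

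Let $G$, $\Gamma$ and $R$ be the metric, connection and curvature of $K$, with $R_{i\bar\jmath a\bar b}=K_{i\bar\jmath a\bar b}$ at a point where $\Gamma=0$. At the vacuum we define

$$
M_{ab}=W_{ab},\qquad
\boldsymbol Y_{abc}=W_{abc}-\Gamma^d_{ab}M_{dc}-\Gamma^d_{bc}M_{da}-\Gamma^d_{ca}M_{db},\tag{2.5}
$$

in a basis with $G=1$. For a canonical $K$, these are the effective couplings of Ref. [7].

The centre $Z_5$ of SU(5) is unbroken, so insertions of $\Sigma$ produce no new type of matter Yukawa interaction. For the type I there are nine matrices at any order in $s$:

- $\boldsymbol Y_{U},\boldsymbol Y_{D},\boldsymbol Y_{E},\boldsymbol Y_{N}$, which couple to the Higgs doublets;
- $\boldsymbol Y_{QQ},\boldsymbol Y_{UE},\boldsymbol Y_{ND}$, which couple to $H_C$;
- $\boldsymbol Y_{DU},\boldsymbol Y_{LQ}$, which couple to $\bar H_C$.

Each reduces to $Y^5$, $Y^{10}$ or $Y^N$ at $s=0$.

By invariance under the Standard Model (SM) group, $f_{AB}(v)$ is a multiple of the identity on each of four blocks, $A=1,2,3,X$. We allow any spurion dependence in $f$, and define effective gauge couplings and gaugino masses by

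$$
{\rm Re}f_A(v)=g_A^{-2}\,\big(1-\widetilde M_A\theta^2-\widetilde M_A^*\bar\theta^2\big).\tag{2.6}
$$

### 2.3 Results taken from the literature

**(R1)** With $k_A=T_A\phi$ and $F(x)=x\,[\ln(x/\Lambda^2)-2]$, the one-loop Kähler potential is [9,10]

$$
K^{(1)}=-\frac{{\rm Tr}\,F({\cal M}^2)}{32\pi^2}+\frac{{\rm Tr}\,F({\cal M}_V^2)}{16\pi^2},\tag{2.7}
$$

where ${\cal M}^2=G^{-1}\overline{W''}\,G^{-1\,T}W''$ and ${\cal M}_V^2=({\rm Re}f)^{-1}S$. In the 't Hooft gauge of Ref. [10], $S_{AB}=2k_A^\dagger Gk_B$. In the Landau gauge of Ref. [9], $S$ is the real part of this matrix. Both give the same results below.

**(R2)** In perturbation theory, the F-terms of the Wilsonian Lagrangian are not renormalized, apart from the field-independent one-loop running of $1/g^2$. This holds also in nonrenormalizable theories [19].

**(R3)** The low-energy wave-function matrices $\boldsymbol Z$ and Yukawa couplings ${\cal Y}$ may be computed for constant spurions, which are afterwards promoted to superfields [13]. The reason is that an MSSM operator which contains matter fields, and vanishes for constant spurions, has dimension five or more. In a basis with $\boldsymbol Z=1+z\theta^2+z^\dagger\bar\theta^2+z_4\theta^4$,

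$$
\widetilde m^2=z^\dagger z-z_4,\qquad
A_{ijk}=-{\cal Y}_{ijk}\big|_{\theta^2}+\big(z_{li}Y_{ljk}+{\rm cyclic}\big).\tag{2.8}
$$

We do not discuss the Higgs bilinear terms or a possible hypercharge D-term, which are flavour blind.

## 3. Boundary conditions without sFVs at any order

Following Ref. [7], we call the spurion couplings *weakly universal* if they depend only on the degree of an operator:

$$
W\to\sum_{n\ge2}(1-a_n\theta^2)\,W_n,\qquad K\to\sum_{p,p'\ge1}{\cal Z}_{pp'}K_{pp'}.\tag{3.1}
$$

Here $W_n$ has degree $n$, and $K_{pp'}$ has degree $p$ in $\phi$ and $p'$ in $\bar\phi$. The spurions ${\cal Z}_{pp'}={\cal Z}_{p'p}^*$ have lowest component one. The couplings are *factorized* if $W\to{\cal F}W$ and $K\to{\cal Z}K$, with

$$
{\cal F}=1-a\theta^2,\qquad\ln{\cal Z}=\delta\theta^2+\delta^*\bar\theta^2-m_0^2\theta^4.\tag{3.2}
$$

*Weakly universal couplings give no tree-level sFVs, for all values of the supersymmetric coefficients, if and only if they are factorized after a common rescaling $\phi\to(1+\zeta\theta^2)\phi$.* By absence of sFVs we mean that each $\widetilde m^2$ is a multiple of the identity, and each trilinear matrix is a multiple of its Yukawa matrix.

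If the couplings are factorized, the equation $\partial_aW=0$ does not involve the spurions. Hence $\boldsymbol Z={\cal Z}\,G(v)$ and ${\cal Y}_{ijk}={\cal F}\,W_{ijk}(v)$, exactly in $s$. Equation (2.8) gives $\widetilde m^2=m_0^2$ and $A=A_0Y$, where we define

$$
A_0=a+3\delta,\qquad B_0=a+2\delta.\tag{3.3}
$$

For the converse, take a renormalizable Higgs sector. The rescaling preserves the form (3.1) and sends $a_n$ to $a_n-n\zeta$. We may therefore assume $a_2=a_3$, so that $\langle\Sigma\rangle$ has no $\theta^2$ component. We now switch on one NRO at a time, with $Y^5$ invertible.

The operator $\bar5\,C\,\Sigma^n10\,\bar H$ adds to $\boldsymbol Y_D$ a matrix $C'\propto C$. Up to a multiple of $\boldsymbol Y_D$, the trilinear matrix is $a_3Y^5+a_{3+n}C'$. Alignment for generic $C$ requires $a_{3+n}=a_3$.

The operator $\bar5_1^\dagger(\Sigma^\dagger)^{p'-1}\Sigma^{p-1}\bar5_2+{\rm H.c.}$ adds to $\boldsymbol Z/{\cal Z}_{11}$ a $(1,2)$ entry proportional to $u={\cal Z}_{pp'}/{\cal Z}_{11}$, and its conjugate. To first order in its coefficient, the $\theta^2$, $\bar\theta^2$ and $\theta^4$ components of $u$ produce $z_{12}$, $z_{21}$ and $\widetilde m^2_{12}$, respectively. All three must vanish, so $u=1$. This completes the proof.

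Factorized couplings are assumed from now on.

## 4. One-loop soft terms to all orders in $s$

### 4.1 Wave functions

We choose a basis in which $M={\rm diag}(m_a)$ with $m_a\ge0$, and define

$$
\ell(x,y)=1-\frac{x\ln(x/\Lambda^2)-y\ln(y/\Lambda^2)}{x-y},\qquad
\ell(0,0)\equiv\ell_0=\ln\frac{\Lambda^2}{\mu^2}.\tag{4.1}
$$

We prove in Appendix A that, in the SUSY limit and exactly in $s$, the one-loop MSSM wave functions at a scale $\mu$ below all heavy masses are

$$
\boldsymbol Z=1+\frac1{16\pi^2}\sum_P\gamma^P\,\ell_P .\tag{4.2}
$$

The sum runs over the channels of Table I, with all couplings taken at $\Lambda$.

**Table I.** Channels of Eq. (4.2). Here $\|k_A\|^2=k_A^\dagger Gk_A$, and $C_n$ are the SM Casimir invariants.

| Channel $P$ | $(\gamma^P)_{ji}$ | $\ell_P$ |
|---|---|---|
| Yukawa, for each ordered pair $(a,b)$ | $\frac12\boldsymbol Y^*_{jab}\boldsymbol Y_{iab}$ | $\ell(m_a^2,m_b^2)$ |
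| Curvature, for each massive $a$ | $-m_a^2R_{i\bar\jmath a\bar a}$ | $\ell(m_a^2,0)$ |
| SM gauge, $n=1,2,3$ | $-2g_n^2C_n\delta_{ji}$ | $\ell_0$ |
| Heavy gauge, $X$ | $-2g_X^2\,\partial_i\partial_{\bar\jmath}\sum_{A\in X}\Vert k_A\Vert^2$ | $\ell_X=\ell(M_X^2,0)$ |

A gauge-covariant holomorphic redefinition makes $K$ canonical up to terms of order $1/\Lambda^2$. The curvature channels and the flavour-dependent part of $\gamma^X$ therefore start at ${\cal O}(s^2)$. They are the only new sources of flavour violation at one loop.

If $K$ is canonical at $\Lambda$, both vanish. In that case the single logarithm of Ref. [7], computed with the full effective couplings, is exact in $s$ for any $W$.

### 4.2 Soft masses and trilinear couplings

For constant spurions, canonical normalization rescales the couplings as

$$
\boldsymbol Y\to\frac{{\cal F}\boldsymbol Y}{{\cal Z}^{3/2}},\quad
m_a^2\to\rho_Mm_a^2,\quad
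R\to\frac R{\cal Z},\quad
g_A^2\to\rho_Ag_A^2,\quad
M_X^2\to{\cal Z}\rho_XM_X^2,\tag{4.3}
$$

with $\rho_M=|{\cal F}|^2/{\cal Z}^2$. The Yukawa and curvature channels, which we call chiral, thus scale with the *same* factor $\rho_W=|{\cal F}|^2/{\cal Z}^3$. From Eqs. (2.6) and (3.2),

$$
\begin{aligned}
\ln\rho_W&=-(A_0\theta^2+{\rm H.c.})+3m_0^2\theta^4,\\
\ln\rho_M&=-(B_0\theta^2+{\rm H.c.})+2m_0^2\theta^4,\\
\ln\rho_A&=(\widetilde M_A\theta^2+{\rm H.c.})+|\widetilde M_A|^2\theta^4 .
\end{aligned}\tag{4.4}
$$

Let $\eta_P=1$ if a chiral channel contains a massive field, and $\eta_P=0$ otherwise. Since $\ell(\rho x,\rho y)=\ell(x,y)-\ln\rho$ unless $x=y=0$, the ratio $\boldsymbol Z/{\cal Z}$ is given by Eq. (4.2) with $\ell_P$ replaced by

- $\rho_W(\ell_P-\eta_P\ln\rho_M)$ in the chiral channels;
- $\rho_n\ell_0$ in the SM gauge channels;
- $\rho_X[\ell_X-\ln({\cal Z}\rho_X)]$ in the heavy gauge channel.

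Expanding in $\theta$, and using Eq. (2.8) with $\delta=A_0-B_0$, we obtain

$$
\boxed{\begin{aligned}
16\pi^2(\widetilde m^2-m_0^2)={}&-\sum_{P\ {\rm chiral}}\gamma^P\Big[(3m_0^2+|A_0|^2)\,\ell_P-2\eta_P\big(m_0^2+{\rm Re}\,A_0B_0^*\big)\Big]\\
&-\gamma^X\Big[(2\ell_X-3)|\widetilde M_X|^2+m_0^2-2\,{\rm Re}\,\widetilde M_X^*(A_0-B_0)\Big]\\
&-2\ell_0\sum_n\gamma^n|\widetilde M_n|^2 .
\end{aligned}}\tag{4.5}
$$

The trilinear couplings are $A_{ijk}=A_0Y_{ijk}+(\Delta z_{li}Y_{ljk}+{\rm cyclic})$, where $Y$ is the MSSM Yukawa coupling at $\mu$, and

$$
\boxed{16\pi^2\Delta z=\sum_{P\ {\rm chiral}}\gamma^P(\eta_PB_0-A_0\ell_P)+\gamma^X\big[(\ell_X-1)\widetilde M_X-A_0+B_0\big]+\ell_0\sum_n\gamma^n\widetilde M_n .}\tag{4.6}
$$

No expansion in $s$ has been made, and the heavy spectrum is arbitrary.

### 4.3 Seesaw channels

For the type I, let $h=3m_0^2+|A_0|^2$ and $h'=2m_0^2+2\,{\rm Re}\,A_0B_0^*$. With $M_n$ the masses of the singlets, the seesaw terms of Eq. (4.5) are

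$$
\begin{aligned}
(\widetilde m_L^2)_{ij}&\supset-\frac1{16\pi^2}\sum_n(\boldsymbol Y_N)^*_{ni}(\boldsymbol Y_N)_{nj}\big[h\,\ell(M_n^2,0)-h'\big],\\
(\widetilde m_{D^c}^2)_{ij}&\supset-\frac1{16\pi^2}\sum_n(\boldsymbol Y_{ND})^*_{ni}(\boldsymbol Y_{ND})_{nj}\big[h\,\ell(M_n^2,|M_C|^2)-h'\big].
\end{aligned}\tag{4.7}
$$

At $s=0$, the first line and the corresponding part of Eq. (4.6) agree with the thresholds of Giudice, Paradisi and Strumia [16].

The other seesaw types have the same form. Each pair of fields in Table II contributes with its own effective coupling and masses. The weights are those of the anomalous dimensions in Ref. [7].

**Table II.** Weights and loop fields of the seesaw channels. The subscripts $15$ and $M$ label SM components of the mediators.

| Type | $\widetilde m_L^2$ | $\widetilde m^2_{D^c}$ |
|---|---|---|
| I | $1\,(N,H_u)$ | $1\,(N,H_C)$ |
| II | $3\,(L,T_{15})$, $3\,(D^c,Q_{15})$ | $4\,(D^c,S_{15})$, $2\,(L,Q_{15})$ |
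| III | $\frac32(W_M,H_u)$, $\frac3{10}(B_M,H_u)$, $3\,(X_M,H_C)$ | $2\,(\bar X_M,H_u)$, $\frac83(G_M,H_C)$, $\frac2{15}(B_M,H_C)$ |

### 4.4 sFVs from the heavy gauge multiplets

The matrix $\gamma^X$ can be evaluated in closed form. Let $\hat T_A=k_A^a\partial_a$. Gauge invariance states that $\hat T_A$ and its complex conjugate act equally on $K$. Hence $\|k_A\|^2=\hat T_A^2K$. The sum over $A\in X$ is the SU(5) Casimir operator minus that of the SM, both acting on the holomorphic variables only.

Write $K=\sum_rK_r$, where the holomorphic factor of $K_r$ is in the irreducible representation $r$, with Casimir invariant $C_r$. For an MSSM field in the SU(5) representation $r_0$, let $Z_r$ be the contribution of $K_r$ to its vacuum metric, and let $Z=\sum_rZ_r$. The SM generators annihilate $\langle\Sigma\rangle$, so that

$$
\gamma^X=-2g_X^2\Big[C_{r_0}-\sum_nC_n+\sum_r(C_r-C_{r_0})\,Z^{-1/2}Z_rZ^{-1/2}\Big].\tag{4.8}
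$$

The last term is in general not diagonal in flavour space. For the $\bar5$, it starts with the operators

$$
K\supset\Lambda^{-2}\sum_{r=\overline{45},\,\overline{70}}(\bar5\,\Sigma)_r^\dagger\,d_r\,(\bar5\,\Sigma)_r ,\tag{4.9}
$$

where $(\cdots)_r$ is an orthogonal projection and $d_r$ is a Hermitian flavour matrix.

Consider the boundary condition $m_0=A_0=B_0=0$. All chiral channels drop out of Eq. (4.5), so that the Yukawa couplings induce no sFVs at one loop. With the group factors of Appendix C, however, we find for $i\ne j$

$$
\begin{pmatrix}\widetilde m^2_{D^c}\\ \widetilde m^2_L\end{pmatrix}_{\!ij}
=\frac{g_X^2|\widetilde M_X|^2}{8\pi^2}\Big(4\ln\frac\Lambda{M_X}-1\Big)
\left[\,|s|^2\begin{pmatrix}\frac53(d_{45}+2d_{70})\\[2pt] \frac54(d_{45}+3d_{70})\end{pmatrix}_{\!ij}+{\cal O}(s^3)\right].\tag{4.10}
$$

Thus gauge interactions alone destroy the factorization of $K$. The two combinations of $d_{45}$ and $d_{70}$ are independent, so these squark and slepton violations are not correlated. For $g_X^2=0.5$ and $\Lambda/M_X=100$, the coefficient of $|s|^2d_{70}|\widetilde M_X|^2$ in $\widetilde m_L^2$ is about $0.4$. Most of the loop suppression is compensated.

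## 5. Resummation at first order in $s$

### 5.1 A closed system of RGEs

We now keep one power of $1/\Lambda$ and any number of leading logarithms. In the SU(5)-symmetric basis with canonical $K$, the couplings are

$$
W=\tfrac12M^0_{ab}\phi^a\phi^b+\tfrac16Y^0_{abc}\phi^a\phi^b\phi^c+\tfrac1{24}C_{abcd}\phi^a\phi^b\phi^c\phi^d,\qquad
f_{AB}=\frac{\delta_{AB}}{g^2}+c_{AB,a}\phi^a.\tag{5.1}
$$

We prove in Appendix B that this set is closed under one-loop renormalization, and that

$$
\dot W=\xi^a\partial_aW,\qquad
\xi^a=\gamma^a_b\phi^b+\tfrac12\omega^a_{bc}\phi^b\phi^c,\qquad
\dot c_{AB,a}=\gamma^b_a\,c_{AB,b},\tag{5.2}
$$

with the usual RGE for $g$. The coefficients are

$$
\begin{aligned}
\gamma^a_b&=\tfrac12Y^{0*}_{ade}Y^0_{bde}-2g^2(T_AT_A)^a_b,\\
\omega^a_{bc}&=Y^{0*}_{ade}\,C_{bcde}+2g^4\big[c_{AB,b}(T_AT_B)^a_c+(b\leftrightarrow c)\big].
\end{aligned}\tag{5.3}
$$

The vacuum moves as $\dot v^a=-\xi^a(v)$. Expanding Eq. (5.2) about it, with $\hat\gamma^a_b=\gamma^a_b+\omega^a_{bc}v^c$, gives

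$$
\begin{aligned}
\dot M_{ab}&=\hat\gamma^d_aM_{db}+\hat\gamma^d_bM_{ad},\\
\dot{\boldsymbol Y}_{abc}&=\big[\hat\gamma^d_a\boldsymbol Y_{dbc}+\omega^d_{ab}M_{dc}\big]+{\rm cyclic},\\
\dot C_{abcd}&=\big[\hat\gamma^e_aC_{ebcd}+3\ {\rm terms}\big]+\big[\omega^e_{ab}\boldsymbol Y_{ecd}+5\ {\rm terms}\big].
\end{aligned}\tag{5.4}
$$

The Hermitian part of $\hat\gamma$ is the anomalous dimension built from effective couplings, as in Ref. [7]. Its anti-Hermitian part is a rotation commuting with the SM group, which keeps the basis SU(5) symmetric. The new effect on the Yukawa couplings is the term $\omega M$, present only if one of the three fields is heavy.

The MSSM wave functions are $\boldsymbol Z={\cal Z}\,U^\dagger U$, where $\dot U=-\hat\gamma U$ and $U(0)=1$. The equations are integrated with initial couplings rescaled as $W_n\to{\cal F}{\cal Z}^{-n/2}W_n$, and with the spurion dependence of $f$. Equation (2.8) then gives all terms of order $t^n$ and $s\,t^n$ in the soft parameters at $M_{\rm GUT}$, for each seesaw type.

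### 5.2 Source terms for the seesaw of type I

Besides the NROs contained in the effective Yukawa couplings, three operators enter:

$$
W\supset\frac1\Lambda\Big[P_{ij;kl}\,J'_{\alpha,ij}J^\alpha_{kl}+P'_{ni;kl}\,J''_{\alpha,ni}J^\alpha_{kl}+\tfrac12\kappa_{ij}(\bar5_iH)(\bar5_jH)\Big].\tag{5.5}
$$

Without loss of generality, $P$ is symmetric in $i,j$ and has vanishing cyclic sum over $i,j,l$, while $P'$ is antisymmetric in $i,k$.

The terms to be added to the homogeneous RGEs are

$$
\dot{\boldsymbol Y}_{DU},\dot{\boldsymbol Y}_{LQ}\supset\Xi_5,\qquad
\dot{\boldsymbol Y}_{QQ},\dot{\boldsymbol Y}_{UE}\supset\Xi_{10},\qquad
\dot{\boldsymbol Y}_{ND}\supset\Xi_N+\Xi'_N,\qquad
\dot{\boldsymbol Y}_N\supset\Xi_N' .\tag{5.6}
$$

As shown in Appendix C,

$$
\begin{aligned}
(\Xi_5)_{kl}&=\tfrac{12}5|\lambda_5|^2\big(4\boldsymbol Y_{DU}-5\boldsymbol Y_D+\boldsymbol Y_E\big)_{kl}
+\frac{M_C}\Lambda\big(9\,Y^{10*}_{ij}P_{ij;kl}+4\,Y^{N*}_{ni}P'_{ni;kl}\big),\\
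(\Xi_{10})_{ij}&=\tfrac{48}5|\lambda_5|^2\big(\boldsymbol Y_{QQ}-\boldsymbol Y_U^S\big)_{ij}+12\,\frac{M_C}\Lambda P_{ij;kl}Y^{5*}_{kl},\\
(\Xi_N)_{ni}&=\tfrac{48}5|\lambda_5|^2\big(\boldsymbol Y_{ND}-\boldsymbol Y_N\big)_{ni}+16\,\frac{M_C}\Lambda P'_{ni;kl}Y^{5*}_{kl},\\
\Xi'_N&=12\,M_NY^{N*}\kappa/\Lambda ,
\end{aligned}\tag{5.7}
$$

where $\boldsymbol Y_U^S$ is the symmetric part of $\boldsymbol Y_U$. The last line of Eq. (5.4) gives

$$
\begin{aligned}
\dot P&\supset\frac\Lambda{M_C}\big[Y^{10}\otimes\Xi_5+\Xi_{10}\otimes Y^5\big],\qquad
\dot P'\supset\frac\Lambda{M_C}\big[Y^N\otimes\Xi_5+\Xi_N\otimes Y^5\big],\\
\dot\kappa&\supset12\big(Y^{N\,T}Y^{N*}\kappa+\kappa\,Y^{N\dagger}Y^N\big),
\end{aligned}\tag{5.8}
$$

with the square brackets projected on the symmetries of $P$ and $P'$.

The terms containing $\kappa$ are the SUSY counterparts of those of Ref. [17], where they are said to be excluded by the nonrenormalization theorem. That theorem protects $W$ before, but not after, the nonlinear redefinition that restores a canonical $K$. These terms do cancel in the neutrino-mass operator, $\kappa/\Lambda-\boldsymbol Y_N^TM_N^{-1}\boldsymbol Y_N$.

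### 5.3 Effect on sFVs

The sources shift the effective couplings by $t\,\Xi$. They therefore shift the anomalous dimensions by $t\,\Delta\gamma$, and $\boldsymbol Z$ by $-t^2\Delta\gamma$. In the $\bar5$ sector,

$$
\begin{aligned}
\Delta\gamma_{D^c}&=Y^{N\dagger}(\Xi_N+\Xi_N')+2\,Y^{5*}\Xi_5^T+{\rm H.c.},\\
\Delta\gamma_L&=Y^{N\dagger}\Xi_N'+3\,Y^{5*}\Xi_5^T+{\rm H.c.}
\end{aligned}\tag{5.9}
$$

Each term has the form $CM\,Y^*Y^*$ or its conjugate, and scales as $\rho_W^2$. The first contribution of the sources to the soft masses is thus

$$
\Delta\widetilde m^2=t^2\,\big(6m_0^2+4|A_0|^2\big)\,\Delta\gamma .\tag{5.10}
$$

As an example, take $A_0=0$ and $P=P'=\kappa=0$ at the cutoff. At one loop, the splitting $\epsilon=\boldsymbol Y_{ND}-\boldsymbol Y_N$ contributes $6m_0^2\,t\,(Y^{N\dagger}\epsilon+{\rm H.c.})$ to $\widetilde m^2_{D^c}$. Equation (5.10) corrects this by the fraction $\frac{48}5|\lambda_5|^2t$, which is about $-0.28\,|\lambda_5|^2$ after two decades of running.

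### 5.4 Proton decay

Zeros imposed at $\Lambda$ on the triplet couplings are not preserved. Consider the texture of Emmanuel-Costa and Wiesenfeldt [4], with $(\boldsymbol Y_{LQ})_{22}=0$ and $(\boldsymbol Y_{DU})_{22}=y_s-y_\mu$, and take $P=P'=0$. Then

$$
(\Xi_5)_{22}=-\tfrac{12}5|\lambda_5|^2(3y_\mu+y_s).\tag{5.11}
$$

To first order in $t$, two decades of running replace the zero by an entry of about $0.2\,|\lambda_5|^2y_\mu$.

The proton-decay operators are nevertheless protected. After the heavy fields are integrated out, the coefficient of a quartic operator of light fields is

$$
{\cal C}_{ijkl}=C_{ijkl}-\big[\boldsymbol Y_{ija}(M^{-1})^{ab}\boldsymbol Y_{bkl}+2\ {\rm pairings}\big].\tag{5.12}
$$

We differentiate this with Eq. (5.4). The factors $\hat\gamma$ of the heavy fields cancel between $\boldsymbol Y$ and $M^{-1}$. The terms $\omega M$ produce six terms $\omega^e_{ij}\boldsymbol Y_{ekl}$ with $e$ heavy, which cancel those in $\dot C$. In $QQQL$ and $U^cU^cD^cE^c$, no pair of fields has a Yukawa coupling to a massless field, so nothing is left over. For these operators,

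$$
\dot{\cal C}_{ijkl}=\hat\gamma^m_i\,{\cal C}_{mjkl}+3\ {\rm terms}.\tag{5.13}
$$

The same equation follows if all sources in Eqs. (5.6) and (5.8) are dropped together. The effective-coupling picture can therefore be used for the running of these coefficients at ${\cal O}(s\times s_{\rm loop})$, although it fails at this order for the individual triplet couplings. Its error enters only through $\hat\gamma$, and is of order $s\,t^2$. In particular, a complete cancellation between $P$ and triplet exchange, in either operator, holds at all scales if it holds at one.

## 6. Summary

We have extended the treatment of NROs in the minimal SUSY SU(5) model with seesaw beyond the accuracy ${\cal O}(s\times s_{\rm loop})$.

Among weakly universal spurion couplings, factorization is necessary and sufficient for the absence of tree-level sFVs at all orders in $s$. With these boundary conditions, Eqs. (4.5) and (4.6) give the one-loop sFVs exactly in $s$. The effective Yukawa couplings need to be supplemented only by a curvature term and by a flavour-dependent heavy gauge term.

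At first order in $s$, Eq. (5.2) sums the leading logarithms between $M_{\rm cut}$ and $M_{\rm GUT}$. For $\lambda_5$ of order one, its source terms change some of the effects of NROs on sFVs by tens of percent. They cancel in the dimension-five proton-decay operators.

We have not computed terms of order $s^2$ at two or more loops, nor subleading logarithms beyond one loop. We have also not compared the results with flavour data.

## Appendix A. One-Loop Wave Functions

We evaluate Eq. (2.7) on the background $\phi=v+q$. The heavy chiral fields are displaced from the vacuum only by holomorphic terms of order $q^2$. The heavy vector fields are of order $\bar qq$, and multiply D-terms that vanish at $q=0$. Neither displacement changes the coefficient of $\bar qq$. Thus $\boldsymbol Z-1$ is the coefficient of $\bar qq$ in $K^{(1)}$, after the same function for the MSSM, renormalized at $\mu$, has been subtracted.

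**Chiral loops.** Since $Mq=0$, the gradient $W_c$ is holomorphic and of order $q^2$. We may therefore replace $W_{ab}$ by $W_{ab}-\Gamma_{ab}^cW_c$ without changing the $\bar qq$ term. The trace is then a scalar on field space, and its mixed second derivative can be computed in coordinates with $\Gamma(v)=0$. There,

$$
W''=M+y+\cdots,\quad y_{ab}=\boldsymbol Y_{abi}q^i,\qquad
G_{a\bar b}=\delta_{ab}+R_{i\bar\jmath a\bar b}\,q^i\bar q^{\bar\jmath}+\cdots,\tag{A.1}
$$

where the omitted second-order terms are purely holomorphic or purely antiholomorphic.

Consider first the eigenvalues of ${\cal M}^2$ that vanish at $q=0$. To order $\bar qq$, they are the squared singular values of $y$ restricted to the massless fields. Differentiating the identity $W_ak_A^a=0$ twice along massless directions $b,c$ gives $\boldsymbol Y_{abc}k_A^a=0$, so the Goldstone fields drop out of this block. These eigenvalues are thus those of the MSSM. After the subtraction they leave $\ell_0\sum|y_{ab}|^2/32\pi^2$, summed over massless pairs.

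For the remaining eigenvalues, replace $F$ by a function $\tilde F$ that equals $F$ near each nonzero $x_a=m_a^2$ and vanishes near zero. For a monomial $x^n$, Eq. (A.1) gives

$$
{\rm Tr}\,({\cal M}^2)^n\big|_{\bar qq}=n\sum_{a,b}|y_{ab}|^2\sum_{k=0}^{n-1}x_a^kx_b^{n-1-k}-2n\sum_ax_a^n\,R_{i\bar\jmath a\bar a}\,q^i\bar q^{\bar\jmath}.\tag{A.2}
$$

By polynomial interpolation on the finite spectrum, it follows that

$$
{\rm Tr}\,\tilde F({\cal M}^2)\big|_{\bar qq}=\sum_{a,b}|y_{ab}|^2\,\frac{x_a\tilde F'(x_a)-x_b\tilde F'(x_b)}{x_a-x_b}-2\sum_ax_a\tilde F'(x_a)\,R_{i\bar\jmath a\bar a}\,q^i\bar q^{\bar\jmath},\tag{A.3}
$$

with the limit understood for $x_a=x_b$. Now $F'(x)=-\ell(x,0)$. The quotient equals $-\ell(x_a,x_b)$ if at least one mass is nonzero, and vanishes otherwise. Multiplying by $-1/32\pi^2$ and adding the massless pairs, we obtain the first two rows of Table I.

**Vector loops.** The centre $Z_5$ acts trivially on $\Sigma$ and on adjoint indices, and nontrivially on every $q^i$. Hence $S$ and $f$ have no terms linear in $q$. Moreover, ${\rm Re}f$ has no $\bar qq$ term, because $f$ is holomorphic.

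First-order perturbation theory is therefore sufficient. The SM block coincides with that of the MSSM, and gives the third row of Table I after the subtraction. The degenerate heavy block gives

$$
\frac1{16\pi^2}F'(M_X^2)\;2g_X^2\sum_{A\in X}\|k_A\|^2\Big|_{\bar qq},\tag{A.4}
$$

which is the fourth row. Only diagonal entries of $S$ survive, so the two gauges of (R1) agree.

## Appendix B. Renormalization at Order $1/\Lambda$

By (R3) we may take constant spurions. Cubic terms in $K$ are removed at $\mu=\Lambda$ by a gauge-covariant holomorphic redefinition, which preserves factorization.

**Closure.** By (R2), all counterterms other than that of $g$ are gauge-invariant D-terms. With one power of $1/\Lambda$, their integrands have dimension at most three. Apart from total derivatives and conjugates, those containing superderivatives or field strengths are

$$
{\cal W}^\alpha{\cal W}_\alpha,\qquad\phi\,\nabla^\alpha{\cal W}_\alpha,\qquad\bar\phi\,\nabla^2\phi,\qquad\phi\,\nabla^2\phi .\tag{B.1}
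$$

The first three integrate to zero, by chirality and the Bianchi identity.

The last would be fixed by the one-particle-irreducible $\phi\phi$ function, which receives no one-loop contribution at this order. The quartic vertex closed on itself contains a $\langle\phi\phi\rangle$ propagator at coincident points, which vanishes. The vertex $c$ has one chiral leg and at least two vector legs, and can contribute only together with a second vertex $c$, at order $1/\Lambda^2$. Thus only $K$ and $g$ are renormalized.

**Flow.** Independence of $K+K^{(1)}$ from the renormalization scale gives

$$
\dot K=-{\rm Tr}\,{\cal M}^2+2\,{\rm Tr}\,{\cal M}_V^2 .\tag{B.2}
$$

We insert Eq. (5.1), use $({\rm Re}f)^{-1}=g^2-\frac12g^4(c_a\phi^a+{\rm H.c.})$, and drop purely holomorphic and antiholomorphic terms. The result is

$$
\dot K=-2\,\bar\phi\gamma\phi-\big(\tfrac12\bar\phi_a\,\omega^a_{bc}\phi^b\phi^c+{\rm H.c.}\big),\tag{B.3}
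$$

with $\gamma$ and $\omega$ as in Eq. (5.3).

After a step $dt$, the canonical fields are $\phi'=\phi-\xi\,dt$. Expressing the unrenormalized $W$ and $f$ in terms of $\phi'$ gives Eq. (5.2). The Jacobian of this redefinition changes $f$ only by terms with a further loop factor, which do not affect the leading logarithms.

## Appendix C. Group Factors

**Equation (4.10).** We may conjugate all representations. Let $e$ be a unit eigenvector of $\sigma$ with eigenvalue $\sigma_e$. The tensor $e^\alpha\sigma^\beta_\gamma$ has unit norm. Its parts symmetric and antisymmetric in $\alpha,\beta$ have squared norms $(1\pm\sigma_e^2)/2$, and their trace parts have squared norms $\sigma_e^2/12$ and $\sigma_e^2/8$. Removing the traces leaves the weights

$$
w_{70}=\tfrac12+\tfrac5{12}\sigma_e^2,\qquad w_{45}=\tfrac12-\tfrac58\sigma_e^2,\tag{C.1}
$$

and $Z_r=|s|^2w_rd_r$. For $D^c$, $\sigma_e^2=2/15$ and $(w_{45},w_{70})=(5/12,\,5/9)$. For $L$, $\sigma_e^2=3/10$ and $(w_{45},w_{70})=(5/16,\,5/8)$. With $C_{45}-C_5=4$ and $C_{70}-C_5=6$, Eqs. (4.5) and (4.8) give Eq. (4.10).

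**Equation (5.7).** Let $W_3$ and $W_4$ be the cubic and quartic parts of $W$. The quadratic part of $\xi^a$ due to $C$ is $2\Omega^a$, where

$$
\Omega^a=\overline{(\partial_aW_3)}(\partial)\,W_4 .\tag{C.2}
$$

Here $\bar p(\partial)$ is the polynomial $p$ with conjugated coefficients and with fields replaced by derivatives. The sources are the coefficients of $J$ in $2M_C\Omega^H$, of $J'$ and $J''$ in $2M_C\Omega^{\bar H}$, and of $-\bar5H$ in $2M_N\Omega^N$. The $c$-dependent part of $\omega$ carries a $\Sigma$ index and does not contribute to them.

*Loops containing $\Sigma$.* The dimension-five operators of the $\bar5$ sector are

$$
W_4\supset\frac{\sqrt2}\Lambda\Big[C_{1,0}\,\bar5_\alpha\Sigma^\alpha_\beta10^{\beta\gamma}\bar H_\gamma+C_{0,1}\,\bar5_\alpha10^{\alpha\beta}\Sigma^\gamma_\beta\bar H_\gamma\Big].\tag{C.3}
$$

Contracting $\Sigma$ with the traceless projector gives a factor $5-\frac15$ for $C_{0,1}$ and a factor $-1-\frac15$ for $C_{1,0}$. Hence

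$$
\Omega^H\supset\frac{6\lambda_5^*}{5\Lambda}\,(4C_{0,1}-C_{1,0})\cdot J .\tag{C.4}
$$

To the required order,

$$
M_C=\sqrt{5/6}\,\lambda_5v,\qquad
\boldsymbol Y_{DU}-\boldsymbol Y_D=\sqrt{5/6}\,sC_{0,1},\qquad
\boldsymbol Y_D-\boldsymbol Y_E=\sqrt{5/6}\,sC_{1,0}.\tag{C.5}
$$

This gives the first term of $\Xi_5$. As a check, the term must vanish when $\Sigma\bar H$ is contracted to a $\overline{45}$. It vanishes for $C_{1,0}=4C_{0,1}$, where the corrections to $\boldsymbol Y_D$ and $\boldsymbol Y_E$ are indeed in the Georgi–Jarlskog ratio $1:-3$ [20].

In the other two sectors, only the operators $(C_S\cdot J'+C_N\cdot J'')\,\Sigma H/\Lambda$ contribute, because the flavour-antisymmetric product of two $10$'s contains no $\bar5$. The contraction factor is $24/5$. The relations $\boldsymbol Y_{QQ}-\boldsymbol Y_U^S=\sqrt{5/6}\,sC_S$ and $\boldsymbol Y_{ND}-\boldsymbol Y_N=\sqrt{5/6}\,sC_N$ then give the first terms of $\Xi_{10}$ and $\Xi_N$.

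*Loops of matter fields.* We use the inner product $\langle p,p'\rangle=\bar p(\partial)p'|_{\phi=0}$, for which $\bar p(\partial)$ is the adjoint of multiplication by $p$. At fixed SU(5) index, the squared norms of $Y\cdot J$, $Y\cdot J'$ (with $Y$ symmetric) and $Y\cdot J''$ are $4$, $3$ and $1$ times ${\rm Tr}\,Y^\dagger Y$.

The tensors $P$ and $P'$ are irreducible under the flavour group. By Schur's lemma, their polynomials in Eq. (5.5) have squared norms $\nu|P|^2$ and $\nu'|P'|^2$, in units $\Lambda=1$. One example fixes each constant:

- At fixed $k$, let $O_{ij;l}=J'_{\alpha,ij}J^\alpha_{kl}$. Since $O_{11;1}=0$ identically, the cyclic sum of $O_{ij;l}$ vanishes. The tensor with entries $2,-1,-1$ at $(ij;l)=(11;2),(12;1),(21;1)$ has $|P|^2=6$. It gives the polynomial $3\,O_{11;2}$, of squared norm $9\cdot5\cdot3\cdot4$. Hence $\nu=90$.
- At fixed $n,l$, the tensor with entries $\pm1$ at $(i,k)=(1,2),(2,1)$ has $|P'|^2=2$. It gives twenty monomials with coefficients $\pm2$. Hence $\nu'=40$.

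We project Eq. (C.2) on $J$, $J'$ and $J''$, and sum over the five values of the SU(5) index. In $\Omega^H$, the coefficients of $Y^{10*}P$ and $Y^{N*}P'$ are $\nu/20$ and $\nu'/20$. In $\Omega^{\bar H}$, those of $PY^{5*}$ and $P'Y^{5*}$ are $\nu/15$ and $\nu'/5$. Doubling them gives $9$, $4$, $12$ and $16$.

*Loop of $\bar5$ and $H$.* The operator $\partial^2/\partial\bar5_{i\alpha}\partial H^\alpha$, applied to the $\kappa$ term, gives $(5+1)\,\kappa_{ij}(\bar5_jH)/\Lambda$. Hence $\Omega^N=-6\,Y^{N*}\kappa\,(\bar5H)/\Lambda$. This yields $\Xi_N'$ and the last line of Eq. (5.8).
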